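\documentclass[10pt, oneside]{amsart}

\title{Thick and smashing ideals of global representations of non-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, textheight = 25cm, textwidth = 16cm, top = 2.5cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
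\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{abstract}
Global representations are the algebraic model for rational global spectra. In this paper we show that the telescope conjecture and the thick subcategory theorem both fail for global representations of the family of all finite groups, and that membership in a thick tensor ideal is undecidable. The same holds for every family that is closed under subgroups, quotients and products and contains a non-nilpotent group.
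\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the tensor ideals in the derived category of global representations of a family of finite groups. A global representation consists of a vector space for each group in the family, together with compatible maps associated to surjective homomorphisms. Explicitly, regard the family $\cU$ as a category whose morphisms are the conjugacy classes of surjections. A global representation is then a functor from $\cU^{\mathrm{op}}$ to vector spaces over a field $k$ of characteristic zero. Their derived category $\DD(\cU)$ is tensor triangulated under the pointwise tensor product.

For several families the thick ideals of compact objects of $\DD(\cU)$ are known to be determined by the groups at which their objects vanish, and the smashing ideals are known to be generated by compact objects. We show that both statements are false for the family of all finite groups. The motivation comes from equivariant homotopy theory, but only the last section uses any.

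\subsection*{Global homotopy theory}

A global spectrum, in the sense of Schwede \cite{Sch18}, has an underlying $G$-spectrum for every compact Lie group $G$, and therefore it has geometric fixed points $\Phi^G$ for every $G$. Refining work of Schwede and Wimmer, Barrero, Barthel, Pol, Strickland and Williamson proved that for $k=\QQ$ the category $\DD(\cU)$ is equivalent to that of rational global spectra for the family $\cU$ \cite[Theorem~D]{BBPSWb}. Under this equivalence $\Phi^G$ becomes evaluation at $G$. The abelian category of global representations was studied earlier by Pol and Strickland \cite{PS22}.

For a single finite group $G$, the thick ideal generated by a compact $p$-local $G$-spectrum is determined by the chromatic types of its geometric fixed points. This is the thick subcategory theorem of Balmer and Sanders \cite{BS17}. Burklund, Hausmann, Levy and Meier recently determined which types occur \cite[Theorem~1.3]{BHLM}. It is natural to ask for a global version of the theorem, and the rational case is the first test.

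\subsection*{Thick and smashing ideals}

The classification of thick ideals in $\DD(\cU)^c$ was begun in \cite{BBPSWb}, with the aim of describing the Balmer spectrum for both abelian and non-abelian families. For elementary abelian $p$-groups every thick ideal is radical and is determined by its support among the groups of the family \cite[Theorems~A and~G]{BBPSWb}. For many families of groups with a bounded number of generators, the primes are given by evaluation at profinite groups \cite[Theorem~H]{BBPSWb}. The family of all finite groups is not covered by these results. Compact objects of $\DD(\cU)$ are rarely dualizable \cite{BBPSWa}, so the general theory of rigid categories does not apply either.

Xu proved the telescope conjecture for elementary abelian $p$-groups, for cyclic $p$-groups, and for groups of prime or trivial order \cite[Theorem~1.4]{Xu26}. This is the statement that every smashing ideal of $\DD(\cU)$ is generated by compact objects. Directly after that theorem, Xu asks whether it holds for every global family.

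\subsection*{Content of this paper}

We answer both questions in the negative, and we show that a single non-nilpotent group is enough. We write $\langle Y\rangle$ for the thick ideal generated by $Y$.

\begin{thmintro}[Theorem~\ref{thmmain}]
Let $\cU$ be a family of finite groups that is closed under subgroups, quotients and finite products, and that contains a non-nilpotent group.
\begin{enumerate}[i)]
\item The category $\DD(\cU)$ has a smashing ideal that is not generated by compact objects.
\item There is a compact object $Y$ which is non-zero at every finite or profinite group, and such that
\[\DD(\cU)^c \supsetneq \langle Y\rangle \supsetneq \langle Y^{\otimes 2}\rangle \supsetneq \langle Y^{\otimes 3}\rangle \supsetneq \cdots.\]
\item No algorithm decides whether a given compact object generates $\DD(\cU)^c$ as a thick ideal. No algorithm decides whether it is non-zero at every group of $\cU$.
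\end{enumerate}
\end{thmintro}

Part ii) says that supports do not classify thick ideals, even if profinite groups are allowed. It also says that the Balmer spectrum does not classify them, since it only sees radical ideals. In Section~\ref{sectionintegral} we deduce the same conclusions for integral global spectra. By the results on elementary abelian groups recalled above, i) and ii) do need some hypothesis on $\cU$.

Our method has parallels with Barrero's classification of global transfer systems of abelian groups \cite{Bar23}. A global transfer system is closed under composition and under pullback along arbitrary homomorphisms. Barrero uses this to obtain all of its pairs from a few standard ones, and so to recover it from a small family of test groups. The recovery is carried out by a functor that imposes a condition after every pullback. We observe that the maps inverted modulo a thick ideal have the same two closure properties. Thus a few standard maps impose a whole list of axioms on the finite quotients of a group, and profinite groups serve as the test family. We then use a construction resembling Barrero's functor to produce ideals from tests of a different kind, given by Banach spaces.

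The proof has five steps. In Section~\ref{sectiontransfer} we associate a transfer system to a thick ideal and show that, in the finitely generated case, it is detected by profinite groups. In Section~\ref{sectiongraphs} we code coloured graphs in groups. Coding Wang tilings gives iii) in Section~\ref{sectiontiles}. Coding an infinite path gives ii) in Section~\ref{sectionnorms}. Finally, marking a vertex on this path gives i) in Section~\ref{sectionsmashing}.

Some ingredients are borrowed. Coding graphs in profinite groups is an idea of Cherlin, van den Dries and Macintyre \cite{CDM81} and of Ershov, see \cite[Chapter~28]{FJ08}. We use a different code, which needs only one non-nilpotent group. The proof of Proposition~\ref{propdetect} is a version of the small object argument. Growth rates were used to separate thick ideals with equal support by Matsui and Takahashi \cite{MT17}, for unbounded complexes over a discrete valuation ring. The passage from a flat idempotent ideal to a smashing ideal follows Keller \cite{Kel94}.

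\subsection*{Conventions}

Throughout, $k$ is a field of characteristic zero, and $\cU$ is a non-empty class of finite groups closed under isomorphisms, subgroups, quotients and finite products. All ideals are tensor ideals. As in \cite{Xu26}, a localizing ideal is \emph{smashing} if the Verdier quotient by it has a right adjoint that preserves coproducts. We do not require its right orthogonal to be an ideal, and we make no claim about that more restrictive notion.

We use Neeman's localization theorem \cite[Section~2]{Nee92} in the following form. Let $\cD$ be compactly generated, let $I\subset \cD^c$ be thick, and let $\pi\colon \cD\to\cD/\Loc(I)$ be the quotient. Then $\Loc(I)\cap\cD^c=I$, the functor $\pi$ has a fully faithful right adjoint that preserves coproducts, and $\pi(\cD^c)$ consists of compact generators. Moreover $\cD^c/I\to(\cD/\Loc(I))^c$ is fully faithful, and its essential image contains $Z\oplus\Sigma Z$ for every compact $Z$.

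\section{The transfer system of a thick ideal}
\label{sectiontransfer}

For $G\in\cU$ let $y_G$ be the presheaf of sets on $\cU$ represented by $G$, and let $e_G=k[y_G]$. The $e_G$ are projective, and they are compact generators of $\DD(\cU)$. The compact objects form the bounded homotopy category of finitely generated projectives \cite{BBPSWa}, which we denote by $\cK$.

\begin{defi}
For $G\in\cU$ and $\Inn(G)\leqslant A\leqslant\Aut(G)$, let $y_{G,A}$ be the presheaf $H\mapsto\Epi(H,G)/A$. A \emph{finite global set} is a presheaf on $\cU$ isomorphic to a finite coproduct of presheaves of this form.
\end{defi}

We write $\ast=y_1$. All restriction maps of a finite global set $\Omega$ are injective. The linearization $k[\Omega]$ is finitely generated and projective, because $k[y_{G,A}]$ is obtained from $e_G$ by taking coinvariants of a finite group, and so is a retract of it. We have $k[\Omega\times\Omega']=k[\Omega]\otimes k[\Omega']$ and $k[\ast]=\one$.

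\begin{lemm}
\label{lemmlimits}
Finite global sets are closed under finite limits. Given two maps $\Omega\to\Omega'$ of finite global sets, $\Omega$ is the coproduct of the finite global set on which they agree and the finite global set on which they differ.
\end{lemm}
\begin{proof}
A pair of surjections $H\to G$ and $H\to G'$ amounts to a subgroup $J\leqslant G\times G'$ that projects onto both factors, together with a surjection $H\to J$. Therefore $y_{G,A}\times y_{G',A'}$ is the coproduct of the $y_{J,A_J}$ over representatives $J$ of the $(A\times A')$-orbits of such subgroups. Here $A_J$ is the image in $\Aut(J)$ of the stabilizer of $J$, and it contains $\Inn(J)$.

For two maps $\Omega\to\Omega'$, both subsets in the statement are subpresheaves, since the restriction maps of $\Omega'$ are injective. Each summand $y_{G,A}$ of $\Omega$ is generated by one element, so it is contained in one of the two. This proves the second claim and gives equalizers.
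\end{proof}

\begin{defi}
For a map $f$ of finite global sets, let $C(f)\in\cK$ be the cone of $k[f]$. The \emph{transfer system} $\cT(I)$ of a thick ideal $I\subset\cK$ is the class of maps $f$ with $C(f)\in I$.
\end{defi}

The name refers to the following closure properties, which correspond to the two conditions in \cite[Definition~2.3]{Bar23}. Maps of finite global sets take the place of subgroup inclusions.

\begin{prop}
\label{proppullback}
Let $I\subset\cK$ be a thick ideal.
\begin{enumerate}[i)]
\item The class $\cT(I)$ contains the isomorphisms and has the two-out-of-three property.
\item The class $\cT(I)$ is closed under pullback along arbitrary maps of finite global sets.
\item If $k[\Omega]\in I$ and there is a map $\Omega'\to\Omega$, then $k[\Omega']\in I$.
\item Let $f\colon\Omega\to\Omega'$ be in $\cT(I)$, and let $\Xi_f$ be the complement of the diagonal in $\Omega\times_{\Omega'}\Omega$. Then $k[\Xi_f]\in I$.
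\end{enumerate}
\end{prop}
\begin{proof}
Part i) follows from the octahedral axiom. For ii), let $f\colon\Omega_1\to\Omega_0$ be in $\cT(I)$ and let $g\colon\Omega_2\to\Omega_0$ be any map. The cone of $f\times\Omega_2$ is $C(f)\otimes k[\Omega_2]$, which lies in $I$. By Lemma~\ref{lemmlimits} the graph of $g$ is a coproduct summand of $\Omega_0\times\Omega_2$, and the restriction of $f\times\Omega_2$ over this summand is the pullback $g^\ast f$. Thus $C(g^\ast f)$ is a retract of an object of $I$.

Part iii) is ii) applied to $\emptyset\to\Omega$. For iv), a projection $\Omega\times_{\Omega'}\Omega\to\Omega$ is in $\cT(I)$ by ii). The diagonal is a section of it, so it is in $\cT(I)$ by i), and its cone is $k[\Xi_f]$.
\end{proof}

Let $T$ be a profinite group. For a finite global set $\Omega$ or a complex $Z\in\cK$, we define $\Omega(T)$ and $Z(T)$ as the filtered colimit of the values at the finite continuous quotients of $T$ that belong to $\cU$. Evaluation at $T$ preserves finite limits and coproducts of finite global sets, and it is a tensor triangulated functor $\cK\to\DD(k)$. Given a set $W$ of maps of finite global sets, we call $T$ \emph{$W$-local} if $f(T)$ is bijective for every $f\in W$.

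The next result is our analog of \cite[Proposition~5.3]{Bar23}, with profinite groups as the test family.

\begin{prop}
\label{propdetect}
Let $W$ be a finite set of maps of finite global sets, and let $I$ be the thick ideal generated by their cones. A map $g$ belongs to $\cT(I)$ if and only if $g(T)$ is bijective for every $W$-local profinite group $T$. In particular, $I=\cK$ if and only if no profinite group is $W$-local.
\end{prop}
\begin{proof}
If $T$ is $W$-local, then the objects that vanish at $T$ form a thick ideal containing $I$. This gives one implication.

Now let $g\colon\Omega_1\to\Omega_0$ be a map not in $\cT(I)$. Call a map $x\colon\Xi\to\Omega_0$ \emph{bad} if $x^\ast g\notin\cT(I)$, so that the identity of $\Omega_0$ is bad. We need two facts about a bad map $x$.

First, if $\Xi'\to\Xi$ is in $\cT(I)$, then the composite $\Xi'\to\Omega_0$ is bad. Indeed, $\Omega_1\times_{\Omega_0}\Xi'\to\Omega_1\times_{\Omega_0}\Xi$ is in $\cT(I)$ by pullback, and we can apply two-out-of-three. Second, there is a map $y_G\to\Xi$ whose composite with $x$ is bad. Indeed, $x$ is bad on some summand $y_{G,A}$. The cone of the pullback of $g$ to $y_{G,A}$ is the $A$-coinvariants of the cone of its pullback to $y_G$, and so it is a retract of the latter.

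Choose a bad map $x_0\colon y_{G_0}\to\Omega_0$. Suppose we have a bad map $x_n\colon y_{G_n}\to\Omega_0$, a map $f\colon\Omega\to\Omega'$ in $W$, and an element of $\Omega'(G_n)$. The pullback of $f$ along the corresponding map $y_{G_n}\to\Omega'$ is in $\cT(I)$. By the two facts, there is a surjection $H\to G_n$ such that $x_n$ remains bad on $y_H$ and the given element lifts to $\Omega(H)$. There are only finitely many choices of $f$ and of the element. Treating them in turn, we obtain a surjection $G_{n+1}\to G_n$ over which all of them lift, and such that the restriction $x_{n+1}$ of $x_n$ is bad.

Let $T=\lim_n G_n$. By construction $f(T)$ is surjective for each $f\in W$. If it were not injective, there would be a map $y_{G_n}\to\Xi_f$ for some $n$. By Proposition~\ref{proppullback} iii) and iv), the linearizations of the source and target of $x_n^\ast g$ would both lie in $I$, contradicting that $x_n$ is bad. So $T$ is $W$-local, and the $x_n$ define an element $x\in\Omega_0(T)$.

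If $x$ is not in the image of $g(T)$ we are done. Otherwise $x_n^\ast g$ has a section for some $n$. By Lemma~\ref{lemmlimits} the image of this section has a complement $\Xi$, and $k[\Xi]\notin I$ because $x_n$ is bad. The construction above, applied to $\emptyset\to\Xi$, gives a $W$-local group $T'$ with $\Xi(T')\neq\emptyset$. Then $(x_n^\ast g)(T')$ is not injective, and so neither is $g(T')$.

The last statement is the case of the map $\emptyset\to\ast$.
\end{proof}

\section{Coding graphs in a non-nilpotent family}
\label{sectiongraphs}

From here on we assume that $\cU$ contains a non-nilpotent group.

\begin{lemm}
The family $\cU$ contains a group $B=M\rtimes C_q$, where $p\neq q$ are primes and $M$ is a simple faithful $\FF_p[C_q]$-module.
\end{lemm}
\begin{proof}
Let $B\in\cU$ be non-nilpotent of minimal order. Its proper subgroups are nilpotent, so by Schmidt's theorem \cite[Satz~III.5.2]{Hup67} it is a semidirect product $P\rtimes C$ of a $p$-group and a cyclic $q$-group. Its proper quotients are also nilpotent, so its centre is trivial. Let $M$ be a minimal normal subgroup of $B$ contained in the centre of $P$. Since $M$ is not central, $M\rtimes C$ is not nilpotent, and hence it equals $B$. The kernel of the action of $C$ on $M$ is central, so the action is faithful. The subgroup of $C$ of order $q$ therefore generates a non-nilpotent group together with $M$, and so it equals $C$.
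\end{proof}

We fix such a $B$, identify $C_q$ with $\FF_q$, and write $\sgn\colon B\to\FF_q$ for the projection. We also fix an integer $c\geqslant 1$. A \emph{coloured graph} is a countable simple graph whose vertices have colours in $\{0,\dots,c-1\}$, such that adjacent vertices have different colours.

\begin{constr}
\label{constrgroup}
Let $\Gamma$ be a coloured graph. For each vertex $v$ of colour $i$ take a set $S_v$ of $i+3$ points, one of which is a base point $b_v$. For each edge $e$ take a set $S_e$ of $c+3$ points. Let $S$ be the disjoint union of all these sets. The \emph{block} of a vertex $v$ is $S_v$, and the \emph{block} of an edge $e=\{u,v\}$ is $S_e\cup\{b_u,b_v\}$. Define the profinite group
\[T(\Gamma)=\Big\{x\in B^S \;\Big|\; \sum_{a\in C}\sgn(x_a)=0 \text{ for every block } C\Big\}.\]
It has the form $M^S\rtimes Q$ for a closed subspace $Q\leqslant\FF_q^S$, and it belongs to $\cU$ if $\Gamma$ is finite.

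For a subgraph $\Gamma'\subset\Gamma$ the projection $T(\Gamma)\to T(\Gamma')$ is surjective, since we can solve the equations first on the new sets $S_v$ and then on the new sets $S_e$. The group $T(\Gamma)$ is the limit of the $T(\Gamma')$ over the finite subgraphs. We write $G_i$ for the group of a single vertex of colour $i$, and $G_{ij}$ for the group of a single edge with ends of colours $i\neq j$.
\end{constr}

\begin{prop}
\label{propcode}
Taking kernels of projections gives a bijection from the vertices of $\Gamma$ of colour $i$ to the open normal subgroups of $T(\Gamma)$ with quotient isomorphic to $G_i$. It also gives a bijection from the edges with ends of colours $i$ and $j$ to the open normal subgroups with quotient isomorphic to $G_{ij}$.
\end{prop}
\begin{proof}
Write $T=T(\Gamma)$. A \emph{relation} is a finitely supported vector in $\FF_q^S$ that annihilates $Q$, and a \emph{circuit} is a minimal support of a non-zero relation. By linear duality, the relations are the finite sums
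\[\rho=\sum_v\alpha_v\rho_v+\sum_e\alpha_e\rho_e,\]
where $\rho_v$ and $\rho_e$ are the indicator vectors of the blocks. If $\alpha_e\neq0$ then the support of $\rho$ contains $S_e$. So the circuits with at most $c+2$ points, which we call \emph{small}, are exactly the sets $S_v$. In particular no circuit has fewer than three points, and the coordinate functionals on $Q$ are non-zero and pairwise non-proportional. Hence the factors $M_a$ of $M^S$ are non-trivial simple $Q$-modules which are pairwise non-isomorphic.

For finite $S'\subset S$ let $T_{S'}=M^{S'}\rtimes Q_{S'}$ be the image of $T$ in $B^{S'}$. The subgroup $M^{S'}$ is its own centralizer and has no non-zero fixed vectors. Thus $T_{S'}$ has trivial centre, and its minimal normal subgroups are the $M_a$ with $a\in S'$. For $S''\subset S'$, the centralizer of $M^{S''}$ has index $|Q_{S''}|=q^{|S''|-d}$, where $d$ is the dimension of the space of relations supported in $S''$. Therefore an isomorphism between two groups of the form $T_{S'}$, possibly for different graphs, induces a bijection of the sets $S'$ that preserves these dimensions and hence the circuits.

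Now let $N$ be an open normal subgroup such that $T/N$ has trivial centre. The intersection $N\cap M^S$ is an open submodule, so it equals $M^{S\setminus S'}$ for a unique finite set $S'$. Then $T/N=M^{S'}\rtimes\overline{Q}$, where $\overline{Q}$ is the image of $Q$. An element of $\overline{Q}$ that acts trivially on $M^{S'}$ is central, and so it is trivial. It follows that $N$ is the kernel of $T\to T_{S'}$. Different sets $S'$ give different kernels, so it remains to determine when $T_{S'}$ is isomorphic to $G_i$ or $G_{ij}$. It is so when $S'$ comes from a vertex or an edge with the right colours, by surjectivity of the projections.

If $T_{S'}\cong G_i$, then $S'$ is a circuit with $i+3$ points. So $S'=S_v$ for a vertex $v$ of colour $i$.

If $T_{S'}\cong G_{ij}$, then $S'$ contains exactly two small circuits $S_u$ and $S_v$, with $u$ and $v$ of colours $i$ and $j$. It has exactly $c+3$ other points, and it supports a relation $\rho$ outside the span of $\rho_u$ and $\rho_v$. Some coefficient $\alpha_e$ of $\rho$ is non-zero, as otherwise $S'$ would contain a third small circuit. Then $S'=S_u\cup S_v\cup S_e$, and $e$ is the only edge with a non-zero coefficient. If $w$ is an end of $e$, then $\rho$ takes the value $\alpha_w+\alpha_e$ at $b_w$ and the value $\alpha_w$ on the rest of $S_w$. These are not both zero, so $S_w$ meets $S'$. Hence $e=\{u,v\}$.
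\end{proof}

\begin{defi}
Let $V_i=y_{G_i,\Aut(G_i)}$ and $E_{ij}=y_{G_{ij},\Aut(G_{ij})}$. Their values at a profinite group are the sets of open normal subgroups with quotient isomorphic to $G_i$ and $G_{ij}$. By Proposition~\ref{propcode}, $G_{ij}$ has exactly one normal subgroup with quotient $G_i$ and exactly one with quotient $G_j$. These define maps $s\colon E_{ij}\to V_i$ and $t\colon E_{ij}\to V_j$.
\end{defi}

Thus $V_i(T(\Gamma))$ is the set of vertices of colour $i$, and $E_{ij}(T(\Gamma))$ is the set of edges joining colours $i$ and $j$. The maps $s$ and $t$ send an edge to its two ends. These identifications are natural for inclusions of subgraphs.

\section{Thick ideals for Wang tiles}
\label{sectiontiles}

A \emph{tile set} is a finite set $\tau$ with two binary relations, which say when a tile may be placed to the right of or above another. A \emph{tiling} is a map $\ZZ^2\to\tau$ that respects them. Strengthening Berger's theorem \cite{Ber66}, Gurevich and Koryakov proved that no recursive set contains all tile sets with a doubly periodic tiling while excluding all tile sets with no tiling \cite{GK72}.

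As input for an algorithm, a compact object is given as a bounded complex with terms $k[\Omega]$ and differentials with rational coefficients. Each $\Omega$ is given by a list of pairs $(G,A)$.

\begin{constr}
Given $\tau$, use as colours the elements of $\tau\times(\ZZ/3)^2$ and one further colour $o$. Let $V$ be the coproduct of the $V_i$ with $i\neq o$, and let $O$ be the coproduct of the $E_{oi}$. Let $E_1$ be the coproduct of the $E_{ij}$ with $i=(\alpha,a,b)$ and $j=(\beta,a+1,b)$, where $\beta$ may be placed to the right of $\alpha$. Define $E_2$ in the same way with $j=(\beta,a,b+1)$ and $\beta$ above $\alpha$. We have maps $s_1,t_1\colon E_1\to V$ and $s_2,t_2\colon E_2\to V$. The squares form the finite global set
\[\Box=\{(e_1,e_2,e_1',e_2')\in E_1\times E_2\times E_1\times E_2 \mid s_1e_1=s_2e_2,\ t_1e_1=s_2e_2',\ t_2e_2=s_1e_1',\ t_1e_1'=t_2e_2'\},\]
which maps to $V$ by $s_1e_1$. Let $W_\tau$ consist of the six maps $s_1$, $t_1$, $s_2$, $t_2$, $\Box\to V$ and $O\to\ast$. Let $Y_\tau$ be the direct sum of their cones. The constructions in Sections~\ref{sectiontransfer} and~\ref{sectiongraphs} that enter here are explicit operations on finite groups, so $Y_\tau$ can be computed from $\tau$.
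\end{constr}

\begin{prop}
\label{proptiles}
We have $\langle Y_\tau\rangle=\cK$ if and only if $\tau$ has no tiling. We have $Y_\tau(G)\not\simeq0$ for all $G\in\cU$ if and only if $\tau$ has no doubly periodic tiling. Neither property of $Y_\tau$ is decidable.
\end{prop}
\begin{proof}
Let $T$ be $W_\tau$-local. Then $V(T)$ is non-empty, because $O(T)$ maps to it. The maps $\sigma_1=t_1s_1^{-1}$ and $\sigma_2=t_2s_2^{-1}$ are permutations of $V(T)$, and they commute because $\Box(T)\to V(T)$ is surjective. Choose $v\in V(T)$ and place at $(a,b)$ the tile that appears in the colour of $\sigma_1^a\sigma_2^bv$. This is a tiling, and it is doubly periodic if $T$ is finite.

Conversely, given a tiling, let $\Gamma$ be the square grid on $\ZZ^2$. Colour each vertex by its tile and its coordinates modulo $3$, and join the origin to a new vertex of colour $o$. Then $E_1(T(\Gamma))$ is the set of horizontal edges directed to the right, and $E_2(T(\Gamma))$ is the set of vertical edges directed upwards. So $T(\Gamma)$ is $W_\tau$-local. If the tiling has period $n$ in both directions, we can use the grid on $(\ZZ/3n)^2$ instead, and we obtain a $W_\tau$-local group in $\cU$.

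The first claim now follows from Proposition~\ref{propdetect}. The second holds because $Y_\tau(G)\simeq0$ exactly when $G$ is $W_\tau$-local. A decision procedure for either property would contradict the theorem of Gurevich and Koryakov.
\end{proof}

\section{Thick ideals defined by norms}
\label{sectionnorms}

Proposition~\ref{propdetect} concerns cones of maps of sets. We now show that it does not extend to linear combinations of such maps, by constructing ideals that depend on the size of the coefficients.

A \emph{tower} is a sequence of surjections $T_0\leftarrow T_1\leftarrow\cdots$ in $\cU$, which we denote by its limit $T$. For a finite global set $\Omega$ we have $\Omega(T)=\bigcup_n\Omega(T_n)$. The \emph{height} $h(\omega)$ of an element is the least $n$ with $\omega\in\Omega(T_n)$. The height of an element of a product is the maximum of the heights of its components.

\begin{constr}
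\label{constrnorm}
Let $\TT$ be a non-empty set of towers and let $r\geqslant1$ be a real number. For a finite global set $\Omega$, let $\ell(\Omega)$ be the real Banach space of families of functions $a_T\colon\Omega(T)\to\RR$, indexed by $T\in\TT$, such that
\[\|a\|=\sup_{T\in\TT}\ \sum_{\omega\in\Omega(T)}|a_T(\omega)|\,r^{h(\omega)}<\infty.\]

Let $\varphi\colon\QQ[\Omega]\to\QQ[\Omega']$ be a map of presheaves. Every $\omega\in\Omega(T_n)$ is a restriction of one of the finitely many generators of $\Omega$. So $\varphi(\omega)$ is a linear combination of elements of $\Omega'(T_n)$, and the sum of the absolute values of its coefficients is bounded by a constant that depends only on $\varphi$. Hence $\varphi$ induces a bounded operator $\ell(\Omega)\to\ell(\Omega')$, compatibly with composition.

The maps $k[\Omega]\to k[\Omega']$ are obtained from these by extension of scalars, since $\Hom(k[y_{G,A}],k[\Omega'])=k[\Omega'(G)]^A$. Thus $k[\Omega]\mapsto k\otimes_\QQ\ell(\Omega)$ is a $k$-linear functor. It extends to retracts, that is, to all finitely generated projectives, and then to an exact functor $F\colon\cK\to\DD(k)$. We define
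\[I(\TT,r)=\{Z\in\cK\mid F(Z\otimes k[\Omega])\simeq0\text{ for every finite global set }\Omega\}.\]
This is a thick subcategory. It is an ideal because the objects $k[\Omega]$ generate $\cK$ and are closed under tensor products. It is proper because $F(\one)\neq0$.
\end{constr}

\begin{rem}
The functor $F$ is not monoidal. The ideal $I(\TT,r)$ is the largest one on which $F$ vanishes, and we obtain it by imposing the vanishing after pullback to every $\Omega$. This resembles the construction of the right adjoint in \cite[Definition~4.1]{Bar23}.
\end{rem}

\begin{constr}
\label{constrray}
Take $c=5$. The colour $4$ will only be used in the next section. Let
\[V=V_0\sqcup V_1\sqcup V_2\sqcup V_3,\qquad E=E_{01}\sqcup E_{12}\sqcup E_{23}\sqcup E_{31},\]
with the maps $s,t\colon E\to V$ and the inclusion $\iota\colon V_0\to V$. Let $W$ consist of the three maps
\[s\colon E\to V,\qquad(\iota,t)\colon V_0\sqcup E\to V,\qquad V_0\to\ast.\]
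For a rational number $0<\lambda<1$, define
\[X_\lambda=\mathrm{cone}\big(s-\lambda t\colon k[E]\to k[V]\big),\qquad Y_\lambda=X_\lambda\oplus\bigoplus_{f\in W}C(f).\]

Let $\Gamma$ be the infinite path with vertices $v_0,v_1,v_2,\dots$, coloured $0,1,2,3,1,2,3,\dots$ in this order. We regard $T(\Gamma)$ as a tower whose $n$-th term is the group of the path from $v_0$ to $v_n$. The set $V(T(\Gamma))$ consists of the $v_n$, with $h(v_n)=n$. The set $E(T(\Gamma))$ consists of one edge from $v_n$ to $v_{n+1}$ for each $n$, which has height $n+1$.
\end{constr}

\begin{lemm}
\label{lemmsupport}
We have $Y_\lambda(T)\not\simeq0$ for every profinite group $T$.
\end{lemm}
\begin{proof}
This is clear if $T$ is not $W$-local. If it is, then $\sigma=ts^{-1}$ is an injective self-map of $V(T)$ whose image is the complement of a single element $w_0$. The elements $w_n=\sigma^nw_0$ are distinct, and $\sigma(w)$ is one of them only if $w$ is. Consider the functional on $k[V(T)]$ that sends $w_n$ to $\lambda^{-n}$ and all other basis elements to zero. It is non-zero and it vanishes on the image of $1-\lambda\sigma$. Hence $H_0(X_\lambda(T))\neq0$.
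\end{proof}

\begin{prop}
\label{proppowers}
Let $\TT=\{T(\Gamma)\}$ and $n\geqslant1$. Then $Y_\lambda^{\otimes n}\in I(\TT,r)$ if and only if $\lambda^nr<1$.
\end{prop}
\begin{proof}
Each $f\in W$ is bijective at $T(\Gamma)$ and changes heights by at most one. The same is true of $f\times\Omega$, which therefore induces an isomorphism of Banach spaces. So $C(f)\in I(\TT,r)$, and we may replace $Y_\lambda$ by $X_\lambda$.

Use $s$ to identify each factor $E$ with $V$. Then $F(X_\lambda^{\otimes n}\otimes k[\Omega])$ is obtained by applying $k\otimes_\QQ-$ to the Koszul complex of the commuting bounded operators
\[1-\lambda\sigma_1,\ \dots,\ 1-\lambda\sigma_n\qquad\text{on }\ell(V^n\times\Omega),\]
where $\sigma_i$ replaces $v_m$ by $v_{m+1}$ in the $i$-th coordinate. The height of a tuple is a maximum, so the product $\sigma_1\cdots\sigma_n$ raises heights by at most one. It therefore has norm at most $r$.

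Suppose that $\lambda^nr<1$. Then $1-\lambda^n\sigma_1\cdots\sigma_n$ is invertible by the geometric series, so it is an automorphism of the Koszul complex. It also lies in the ideal generated by the $1-\lambda\sigma_i$ in the polynomial ring on the $\sigma_i$, so it acts by zero on Koszul homology. Thus the complex is acyclic for every $\Omega$.

Suppose that $\lambda^nr\geqslant1$, and take $\Omega=\ast$. We have
\[\lambda^{-(m_1+\dots+m_n)}\leqslant\lambda^{-n\max_i m_i}\leqslant r^{\max_i m_i}.\]
So $(v_{m_1},\dots,v_{m_n})\mapsto\lambda^{-(m_1+\dots+m_n)}$ defines a non-zero bounded functional on $\ell(V^n)$. It vanishes on the image of each $1-\lambda\sigma_i$, and so $H_0(F(X_\lambda^{\otimes n}))\neq0$.
\end{proof}

\begin{rem}
Every proper thick ideal is contained in a prime \cite[Proposition~2.3]{Bal05}, and $Y_\lambda$ lies in the proper ideal $I(\TT,1)$. So the primes containing $Y_\lambda$ form a non-empty open subset of the Balmer spectrum of $\cK$. By Lemma~\ref{lemmsupport} it contains none of the group primes, profinite group primes or family primes of \cite{BBPSWb}. Hence these primes, taken together, are not dense in the spectrum.
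\end{rem}

\section{Smashing ideals}
\label{sectionsmashing}

We keep the notation of Construction~\ref{constrray}, and we use the colour $4$ to mark a vertex. Let
\[P=E_{04}\sqcup E_{14}\sqcup E_{24}\sqcup E_{34},\]
and let $\beta\colon P\to V$ be given by the maps $s$. Let $I\subset\cK$ be the thick ideal generated by $C(P\to\ast)$ and the objects $Y_\lambda$ for all rational $0<\lambda<1$. Let $\Lambda$ be the multiplicative monoid $\QQ\cap(0,1]$.

\begin{prop}
\label{propscalars}
There is a homomorphism of monoids $\Lambda\to\End_{\cK/I}(\one)$, written $\lambda\mapsto z_\lambda$, such that $z_{2/3}$ is not a multiple of $z_{1/2}$.
\end{prop}
\begin{proof}
Each $k[\Omega]$ is a commutative non-unital algebra in $\cK$, with $\omega\cdot\omega=\omega$ and $\omega\cdot\omega'=0$ for $\omega\neq\omega'$. For $f\colon\Omega\to\Omega'$, the difference between the maps $\omega\otimes\omega'\mapsto f(\omega)\cdot f(\omega')$ and $\omega\otimes\omega'\mapsto f(\omega\cdot\omega')$ factors through $k[\Xi_f]$. So by Proposition~\ref{proppullback} iv), every $f\in\cT(I)$ becomes an isomorphism of algebras in $\cK/I$. The three maps in $W$ thus give an isomorphism of algebras
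\[(\delta,\sigma)\colon\one\oplus k[V]\to k[V]\]
in $\cK/I$. Here the source is the product algebra, $\sigma=ts^{-1}$, and $\delta$ is the composite $\one\cong k[V_0]\to k[V]$.

Since $X_\lambda\in I$, the map $1-\lambda\sigma$ is invertible for $0<\lambda<1$. So there is a unique $u_\lambda\colon\one\to k[V]$ with
\[u_\lambda=\delta+\lambda\sigma u_\lambda=(\delta,\sigma)\circ(\id,\lambda u_\lambda).\]
As $(\delta,\sigma)$ is multiplicative, $u_\lambda\cdot u_\mu=\delta+\lambda\mu\,\sigma(u_\lambda\cdot u_\mu)$. By uniqueness, $u_\lambda\cdot u_\mu=u_{\lambda\mu}$.

The object $k[P]$ is a module over $k[V]$, where $v\cdot x=x$ if $\beta(x)=v$ and $v\cdot x=0$ otherwise. Let $z_\lambda$ be the action of $u_\lambda$ on $k[P]\cong\one$, and let $z_1=\id$. Then $z_\lambda z_\mu=z_{\lambda\mu}$.

For the last claim, let $\Gamma_N$ be obtained from the path $\Gamma$ by joining $v_N$ to a new vertex of colour $4$. Regard $T(\Gamma_N)$ as a tower by exhausting $\Gamma_N$ with finite subgraphs. Apply Construction~\ref{constrnorm} with $\TT=\{T(\Gamma_N)\mid N\in\NN\}$ and $r=1$. The maps in $W$ and the map $P\to\ast$ are bijective at each $T(\Gamma_N)$, so their products with any $\Omega$ induce isometric isomorphisms. The shift $\sigma$ has norm at most one on $\ell(V\times\Omega)$, so $1-\lambda\sigma$ is invertible there. Hence $I\subset I(\TT,1)$, and $F$ factors through $\cK/I$.

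We have $\ell(P)\cong\ell(\ast)=\ell^\infty(\NN)$. The map $z_\lambda$ is the composite of $\delta\otimes k[P]$, the inverse of $(1-\lambda\sigma)\otimes k[P]$, and the action. So $F(z_\lambda)$ is obtained by applying $k\otimes_\QQ-$ to the composite
\[\ell(P)\xrightarrow{\ \delta\ }\ell(V\times P)\xrightarrow{\ (1-\lambda\sigma)^{-1}\ }\ell(V\times P)\longrightarrow\ell(P).\]
At $T(\Gamma_N)$ this sends the unique element $x$ of $P$ to $(v_0,x)$, then to $\sum_n\lambda^n(v_n,x)$, and then to $\lambda^Nx$. In other words, it is multiplication by the sequence $(\lambda^N)_N$.

If $z_{2/3}$ were a multiple of $z_{1/2}$, the image of $F(z_{2/3})$ would be contained in the image of $F(z_{1/2})$. Applying a $\QQ$-linear retraction $k\to\QQ$, we would find that $((2/3)^N)_N$ is the product of $(2^{-N})_N$ with a bounded sequence. This is false.
\end{proof}

\begin{prop}
\label{propsmashing}
There is a smashing ideal of $\DD(\cU)$ that is not generated by compact objects.
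\end{prop}
\begin{proof}
The subcategory $\Loc(I)$ is an ideal, so $\cL=\DD(\cU)/\Loc(I)$ is tensor triangulated and its tensor product preserves coproducts. Let $\pi\colon\DD(\cU)\to\cL$ be the quotient functor. By Neeman's theorem $\cL$ is compactly generated, its unit is compact, and $\End_\cL(\one)=\End_{\cK/I}(\one)$. Through the elements $z_\lambda$, all morphism groups of $\cL$ are naturally modules over the monoid algebra $R=k[\Lambda]$.

The ring $R$ is a domain, since $\Lambda$ embeds in a torsion-free abelian group. Let $\mm\subset R$ be the ideal spanned by the elements $[\lambda]$ with $\lambda<1$, and put $\lambda_n=n/(n+1)$ for $n\geqslant1$. Then $\mm$ is the increasing union of the free modules $[\lambda_n]R$, so it is flat. Every rational number in $(0,1)$ is a product of two such numbers, so $\mm^2=\mm$. Hence multiplication $\mm\otimes_R\mm\to\mm$ is an isomorphism.

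Let $\mathbf{m}\in\cL$ be the homotopy colimit of
\[\one\xrightarrow{z_{\lambda_1/\lambda_2}}\one\xrightarrow{z_{\lambda_2/\lambda_3}}\one\longrightarrow\cdots.\]
Choose $\varepsilon\colon\mathbf{m}\to\one$ that restricts to $z_{\lambda_n}$ on the $n$-th term, and let $\mathbf{n}$ be its cone. For $C$ compact and any $Z$ we have
\begin{equation}
\label{eqcolim}
\Hom(C,\mathbf{m}\otimes Z)\cong\mm\otimes_R\Hom(C,Z),
\end{equation}
and $\varepsilon\otimes Z$ induces the multiplication map to $\Hom(C,Z)$. Applying this with $Z=\one$ and $Z=\mathbf{m}$ shows that $\varepsilon\otimes\mathbf{m}$ is an isomorphism. Equivalently, $\mathbf{n}\otimes\mathbf{m}=0$.

Consider the localizing ideals $\cS=\{Z\mid\mathbf{n}\otimes Z=0\}$ and $\cS'=\{Z\mid\mathbf{m}\otimes Z=0\}$. Every $Z$ fits in a triangle $\mathbf{m}\otimes Z\to Z\to\mathbf{n}\otimes Z$ whose outer terms lie in $\cS$ and $\cS'$. A map $g\colon Z\to Z'$ with $Z\in\cS$ and $Z'\in\cS'$ is zero, because $\varepsilon\otimes Z$ is invertible and
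\[g\circ(\varepsilon\otimes Z)=(\varepsilon\otimes Z')\circ(\mathbf{m}\otimes g)=0.\]
So $\cS$ is smashing in $\cL$, with right orthogonal $\cS'$. The ideal $\pi^{-1}(\cS)$ is the kernel of $\DD(\cU)\to\cL\to\cL/\cS$. Both of these functors have fully faithful right adjoints that preserve coproducts, so $\pi^{-1}(\cS)$ is a smashing ideal of $\DD(\cU)$.

Suppose that $\pi^{-1}(\cS)$ is generated by compact objects. It does not matter whether we mean this as an ideal or as a localizing subcategory, since $\cK$ is closed under tensor products. Then $\cS$ is generated by their images, which are compact in $\cL$. For a compact $C\in\cS$, equation \eqref{eqcolim} gives $\End(C)=\mm\End(C)$. So $\id_C$ is a multiple of some $z_{\lambda_n}$, which therefore acts invertibly on $C$. The element $z_{1/2}$ divides a power of $z_{\lambda_n}$, so it also acts invertibly on $C$.

The objects on which $z_{1/2}$ acts invertibly form a localizing subcategory, so they include $\mathbf{m}\in\cS$. Hence $z_{1/2}$ acts surjectively on $\Hom(\one,\mathbf{m})$, and on its image $\mm\End_\cL(\one)$ in $\End_\cL(\one)$. This image contains $z_{2/3}$, which contradicts Proposition~\ref{propscalars}.
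\end{proof}

We can now collect the results of the last three sections.

\begin{thm}
\label{thmmain}
Let $\cU$ be a family of finite groups that is closed under subgroups, quotients and finite products, and that contains a non-nilpotent group.
\begin{enumerate}[i)]
\item The category $\DD(\cU)$ has a smashing ideal that is not generated by compact objects.
\item There is a compact object $Y$ such that $Y(T)\not\simeq0$ for every finite or profinite group $T$, and such that $Y^{\otimes n}\notin\langle Y^{\otimes(n+1)}\rangle$ for every $n\geqslant0$.
\item No algorithm decides whether a given compact object generates $\DD(\cU)^c$ as a thick ideal. No algorithm decides whether it is non-zero at every group of $\cU$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts i) and iii) are Propositions~\ref{propsmashing} and~\ref{proptiles}. For ii) take $Y=Y_{1/2}$, which is nowhere zero by Lemma~\ref{lemmsupport}. By Proposition~\ref{proppowers}, the proper ideal $I(\{T(\Gamma)\},2^n)$ contains $Y^{\otimes(n+1)}$ but not $Y^{\otimes n}$.
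\end{proof}

\section{Integral case}
\label{sectionintegral}

Part ii) of Theorem~\ref{thmmain} also has consequences before rationalization. Let $\GH$ be the global stable homotopy category for all compact Lie groups, and let $\GH_{\Fin}$ be the one for the family $\Fin$ of all finite groups. The forgetful functor $\GH\to\GH_{\Fin}$ is symmetric monoidal, preserves coproducts, and has a fully faithful left adjoint $L$ \cite[Sections~4.3 and~4.5]{Sch18}. The geometric fixed point homotopy groups of an object in the image of $L$ at a compact Lie group $G$ agree with those at $\pi_0G$ \cite[Proposition~4.5.8]{Sch18}.

\begin{prop}
There is a compact object $X\in\GH$ such that $\Phi^G_\ast(X)\otimes\QQ\neq0$ for every compact Lie group $G$, and such that for every $n\geqslant0$ the localizing ideal generated by $X^{\wedge(n+1)}$ does not contain $X^{\wedge n}$.
\end{prop}
\begin{proof}
Take $k=\QQ$ and $\cU=\Fin$, and let $Y$ be as in Theorem~\ref{thmmain}. By \cite[Theorem~D]{BBPSWb} the rationalization of $\GH_{\Fin}$ is symmetric monoidally equivalent to $\DD(\Fin)$, compatibly with geometric fixed points. Rationalization is the quotient by the localizing subcategory generated by the cones of non-zero integers acting on compact objects. So by Neeman's theorem $Y\oplus\Sigma Y$ is the rationalization of a compact object $X_0\in\GH_{\Fin}$.

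Let $X=LX_0$. It is compact because the right adjoint of $L$ preserves coproducts. Its rational geometric fixed points at $G$ are the homology of $(Y\oplus\Sigma Y)(\pi_0G)$, which is non-zero. The composite $\GH\to\GH_{\Fin}\to\DD(\Fin)$ is symmetric monoidal, preserves coproducts, and sends $X$ to $Y\oplus\Sigma Y$. If $X^{\wedge n}$ were in the localizing ideal generated by $X^{\wedge(n+1)}$, then $Y^{\otimes n}$ would lie in $\Loc(\langle Y^{\otimes(n+1)}\rangle)\cap\cK=\langle Y^{\otimes(n+1)}\rangle$. This contradicts Theorem~\ref{thmmain}.
\end{proof}

In particular, compact global spectra have thick ideals that are not radical. Now localize at a prime $p$ and consider $X\vee\mathbb{S}/p$. All of its geometric fixed points have non-zero Morava $K$-theory at every height, including height zero, just as those of the sphere do. It nevertheless generates a proper thick ideal, since its rationalization is that of $X$. So the thick subcategory theorem for a single finite group does not extend to global spectra.

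\end{document}
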